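\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfgl}{\mathfrak{gl}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfst}{\mathfrak{st}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\title{Universal central extensions of $\mfsl_{m|n}$ over
superalgebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

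\maketitle

\begin{abstract}
Let $A$ be a unital associative superalgebra over a commutative ring in which
$2$ is invertible. We give a short, self-contained proof of the results of Chen
and Sun on the universal central extension of $\mfsl_{m|n}(A)$. To identify the
kernel of $\mfst_{m|n}(A)\to\mfsl_{m|n}(A)$ with $\HC_1(A)$, we factor out a copy
of the matrices of supertrace zero. The Jacobi identity then becomes the defining
relation of cyclic homology. Universality, for $m+n\geq 5$ and for
$(m,n)=(2,1),(3,1)$, follows from the unique lifting of weight vectors. The case
$(2,2)$ takes one cocycle and one further identity. We do not assume that $A$ is
a free module.
\end{abstract}

\section{Introduction}

The central extensions of a perfect Lie algebra or superalgebra are all governed
by a universal one \cite{Ne}. For a matrix Lie algebra, the kernel of the
universal extension is an invariant of the ring of coefficients. The best known
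example is the one dimensional center of an affine Kac-Moody algebra, which is
the first cyclic homology group of the Laurent polynomials.

In \cite{KL} C.~Kassel and J.-L.~Loday described the universal central extension
of $\mfsl_n(A)$, for $n\geq5$ and $A$ associative, in terms of the Steinberg Lie
algebra and $\HC_1(A)$. The cases $n=3,4$ were settled in \cite{GS}. These results
were extended to $\mfsl_{m|n}$ over an algebra in \cite{MP}, \cite{CGS}, and to
$\mfsl_n$ over a superalgebra in \cite{CG}. In \cite{CS} H.~Chen and J.~Sun treated
$\mfsl_{m|n}$ over a superalgebra $A$, with $2$ invertible. Their theorem has three
parts. First, for $m+n\geq3$ the Steinberg Lie superalgebra $\mfst_{m|n}(A)$ is a
central extension of $\mfsl_{m|n}(A)$, with kernel $\HC_1(A)$ when $A$ has a
homogeneous basis containing $1$. Second, this extension is universal for
$m+n\geq5$ and for $(m,n)=(2,1),(3,1)$. Third, for $(m,n)=(2,2)$ the universal
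extension is obtained from $\mfst_{2|2}(A)$ by an explicit cocycle. The small ranks
are also treated in \cite{GL}, where $2$ need not be invertible and the non-abelian
tensor product provides another link with cyclic homology.

In this paper we reprove all three parts from the definitions
(Theorems \ref{kernel}, \ref{large}, \ref{small} and \ref{twotwo}), with no
hypothesis on bases. The main simplification is in the computation of the kernel.
The usual argument builds cyclic homology \emph{inside} $\mfst_{m|n}(A)$: it
introduces corrected commutators $h(a,b)$, shows that they do not depend on an
auxiliary index, verifies the cyclic relations for them, and finds a normal form
for the diagonal part. We pass instead to the \emph{quotient} by a submodule which
is a copy of the matrices of supertrace zero. There the correction terms vanish,
the matrix indices drop out, and the cyclic relations are just the two axioms of a
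Lie superalgebra. This gives an explicit model of $\mfst_{m|n}(A)$, in which the
kernel and its centrality are both visible. For universality, a single lemma on
weight vectors replaces the verification of the Steinberg relations one by one and
rank by rank. For $\mfsl_{2|2}(A)$, the cocycle identity reduces to the vanishing
of a supertrace, and one Jacobi identity shows that nothing else occurs.

Several ingredients are borrowed. Detecting $\HC_1$ by a trace cocycle, and the
ungraded form of the relations \eqref{T1}--\eqref{T2}, go back to \cite{KL}. The
weight argument and the notion of a degenerate sum come from van der Kallen's work
on Chevalley algebras \cite{vdK}; see \cite{We} for root graded Lie algebras.
Special cases of that argument are used in small rank in \cite{CGS}, \cite{CS} and
\cite{GL}. We take the supertrace and the cocycle for $(2,2)$ from \cite{CS}, and
the idea of presenting the resulting extension by generators and relations from
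\cite{GS}, \cite{CGS}. No result of these papers is assumed.

\section{Preliminaries on central extensions}

We work over a commutative unital ring $K$ containing $\frac12$. All linear and
bilinear maps have degree $0$. A formula containing degrees is stated for
homogeneous elements and extended by linearity.

Call a bilinear map $\tau:B\times B\to C$ from a superalgebra $B$, not necessarily
associative, to a supermodule $C$ \textit{cyclic} if
\begin{gather}
\tau(x,y)+(-1)^{|x||y|}\tau(y,x)=0, \label{C1}\\
\tau(x,yz)+(-1)^{|x|(|y|+|z|)}\tau(y,zx)+(-1)^{|z|(|x|+|y|)}\tau(z,xy)=0.
\label{C2}
\end{gather}
The axioms of a Lie superalgebra $L$ say that its own product is cyclic. A cyclic
map $\tau$ on $L$ is the same as a \textit{$2$-cocycle}, and makes $L\oplus C$ a Lie
superalgebra with $[(x,c),(y,c')]=([x,y],\tau(x,y))$. A cyclic map on an associative
superalgebra is a $2$-cocycle for the supercommutator: subtract from \eqref{C2} the
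same identity for $(x,z,y)$, multiplied by $(-1)^{|y||z|}$.

A \textit{central extension} of $L$ is a surjective homomorphism $\rho:\mfe\to L$
with central kernel. It is \textit{universal} if it has exactly one homomorphism over
$L$ to each central extension of $L$. If the identity map of $L$ is universal, $L$ is
\textit{centrally closed}. The next lemma is standard (cf.\ \cite{Ne}).

\begin{lem}\label{standard}
Let $\rho:\mfe\to L$ be a central extension.

(1). If $U$ is perfect, a homomorphism $\eta:U\to\mfe$ is determined by $\rho\eta$.

(2). If $\mfe$ is perfect and $U\to\mfe$ is a central extension, then so is the
composite $U\to L$. If moreover $U$ is perfect and $U\to L$ is universal, then
$U\to\mfe$ is universal.
\end{lem}

\begin{proof}
(1). A bracket in $\mfe$ depends only on the images of its arguments in $L$.

(2). Let $Z=\Ker(U\to\mfe)$, and let $z\in U$ map to $0$ in $L$. Then
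$[z,U]\subseteq Z$, so $z$ commutes with $[U,U]+Z=U$ by the Jacobi identity. For the
last claim, any central extension $U'$ of $\mfe$ is now one of $L$. The unique
homomorphism $U\to U'$ over $L$ is a homomorphism over $\mfe$ by (1).
\end{proof}

\section{The Lie superalgebras $\mfsl_{m|n}(A)$ and $\mfst_{m|n}(A)$}

Fix a unital associative $K$-superalgebra $A$ and integers $m,n\geq0$ with
$m+n\geq3$. Indices run from $1$ to $m+n$, with $|i|=0$ for $i\leq m$ and $|i|=1$ for
$i>m$. The matrix algebra $M_{m|n}(A)$ is graded by $|E_{ij}(a)|=|i|+|j|+|a|$, and
under the supercommutator it is denoted by $\mfgl_{m|n}(A)$.

Let $\epsilon_i$ be the standard basis of $\Z^{m+n}$. A \textit{root} is a vector
$\alpha=\epsilon_i-\epsilon_j$ with $i\neq j$, and we put $V_\alpha=E_{ij}(A)$. Thus
$V=\bigoplus_\alpha V_\alpha$ consists of the matrices with zero diagonal.

\begin{defn}
$\mfsl_{m|n}(A)$ is the subalgebra of $\mfgl_{m|n}(A)$ generated by $V$. The
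\textit{Steinberg Lie superalgebra} $\mfst_{m|n}(A)$ has generators $F_{ij}(a)$,
$i\neq j$, linear in $a\in A$ and of degree $|i|+|j|+|a|$, with relations
$[F_{ij}(a),F_{jk}(b)]=F_{ik}(ab)$ for $i\neq k$, and $[F_{ij}(a),F_{kl}(b)]=0$ for
$j\neq k$, $i\neq l$.
\end{defn}

In terms of the linear map $F:V\to\mfst_{m|n}(A)$, $E_{ij}(a)\mapsto F_{ij}(a)$, the
relations read
\begin{equation}\label{St}
[F(x),F(y)]=F([x,y])\qquad (x\in V_\alpha,\ y\in V_\beta,\ \alpha+\beta\neq0).
\end{equation}
There is a surjective homomorphism $\varphi:\mfst_{m|n}(A)\to\mfsl_{m|n}(A)$ with
$\varphi(F(x))=x$. Both algebras are perfect, because
$F_{ij}(a)=[F_{ik}(a),F_{kj}(1)]$ for $k\neq i,j$.

\begin{lem}\label{span}
$\mfst_{m|n}(A)=F(V)+\mcH$, where $\mcH=\sum_\alpha[F(V_\alpha),F(V_{-\alpha})]$.
\end{lem}

\begin{proof}
Let $t=[F(x),F(y)]$ with $x\in V_\alpha$ and $y\in V_{-\alpha}$. By the Jacobi
identity and \eqref{St}, $\ad t$ preserves $F(V_\beta)$ for $\beta\neq\pm\alpha$. If
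$\beta=\epsilon_i-\epsilon_j=\pm\alpha$, it therefore preserves $F_{ik}(A)$ and
$F_{kj}(A)$ for $k\neq i,j$, and hence their bracket $F(V_\beta)$. So $F(V)+\mcH$
contains the generators and is stable under bracketing with them.
\end{proof}

\section{Cyclic homology and the kernel of $\varphi$}

Let $(a,b)\mapsto\la a,b\ra\in\la A,A\ra$ be the universal cyclic map on $A$, so that
$\la A,A\ra$ is $A\otimes_KA$ modulo the relations \eqref{C1} and \eqref{C2}. Taking
$x=y=1$ in \eqref{C2} and using \eqref{C1} gives $\la1,c\ra=0$. The supercommutator
is a cyclic map on $A$, so it induces $d:\la A,A\ra\to A$, $\la a,b\ra\mapsto[a,b]$.
The first $\Z/2\Z$-graded cyclic homology group (\cite{Ka}, \cite{CS}) is
$$\HC_1(A)=\Ker(d).$$

Put $\sigma_i(a)=(-1)^{|i|(1+|a|)}$. Every sign in this section comes from the rule
\begin{equation}\label{sign}
(-1)^{|E_{ij}(a)||E_{ji}(b)|}=\sigma_i(ab)\,\sigma_j(ab)\,(-1)^{|a||b|},
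\end{equation}
which is the congruence $(p+|a|)(p+|b|)\equiv p(1+|a|+|b|)+|a||b| \pmod 2$ for
$p=|i|+|j|$. Define the supertrace and a bilinear map $\tau$ on $M_{m|n}(A)$ by
$$
\str E_{ij}(a)=\delta_{ij}\,\sigma_i(a)\,a,\qquad
\tau(E_{ij}(a),E_{kl}(b))=\delta_{jk}\delta_{il}\,\sigma_i(ab)\,\la a,b\ra .
$$

\begin{lem}\label{trace}
The map $\tau$ is cyclic on $M_{m|n}(A)$, and $\str[x,y]=d\tau(x,y)$.
\end{lem}

\begin{proof}
It suffices to consider matrix units. All terms of \eqref{C2} vanish unless
$(x,y,z)=(E_{ij}(a),E_{jk}(b),E_{ki}(c))$. In that case \eqref{sign}, applied to the
pairs $(x,yz)$ and $(xy,z)$, turns \eqref{C2} into $\sigma_i(abc)$ times the same
relation for $a,b,c$ in $\la A,A\ra$. In the other two identities only
$(x,y)=(E_{ij}(a),E_{ji}(b))$ contributes. By \eqref{sign}, relation \eqref{C1} is
then $\sigma_i(ab)$ times the same relation for $a,b$, and
$\str[x,y]=\sigma_i(ab)[a,b]$.
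\end{proof}

Thus $\tau$ makes $\mfgl_{m|n}(A)\oplus\la A,A\ra$ a Lie superalgebra, with subalgebra
$$
\mfg=\{(x,u)\in\mfgl_{m|n}(A)\oplus\la A,A\ra \mid \str x=d(u)\}.
$$
The elements $(x,0)$, $x\in V$, satisfy \eqref{St}. So there is a homomorphism
$(\varphi,\nu):\mfst_{m|n}(A)\to\mfg$ with $\nu(F(V))=0$.

\begin{thm}\label{kernel}
For $m+n\geq3$, the map $(\varphi,\nu):\mfst_{m|n}(A)\to\mfg$ is an isomorphism. In
particular, $\varphi$ is a central extension of $\mfsl_{m|n}(A)$ with kernel
isomorphic to $\HC_1(A)$.
\end{thm}

\begin{proof}
Put $T_{ij}(a,b)=\sigma_i(ab)[F_{ij}(a),F_{ji}(b)]$, so that
$\nu(T_{ij}(a,b))=\la a,b\ra$. Let $i,j,k$ be distinct. By \eqref{sign}, skew-symmetry
and the Jacobi identity for $F_{ij}(a)$, $F_{jk}(b)$, $F_{ki}(c)$ take the form
\begin{gather}
T_{ij}(a,b)+(-1)^{|a||b|}T_{ji}(b,a)=0, \label{T1}\\
T_{ij}(a,bc)+(-1)^{|a|(|b|+|c|)}T_{jk}(b,ca)+(-1)^{|c|(|a|+|b|)}T_{ki}(c,ab)=0.
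\label{T2}
\end{gather}
Setting $b=1$ in \eqref{T2} and using \eqref{T1}, we get
\begin{equation}\label{T3}
T_{ik}(a,c)=T_{ij}(a,c)+(-1)^{|a||c|}T_{jk}(1,ca).
\end{equation}
Consider the $K$-submodule $\mcN=F(V)+\sum_{i\neq j}T_{ij}(1,A)$.

\smallskip
\textit{Step 1: $\nu$ induces a bijection $\mfst_{m|n}(A)/\mcN\to\la A,A\ra$.}
Modulo $\mcN$, the element $T_{ij}(a,b)$ is independent of $j$ by \eqref{T3}, and then
of $i$ by \eqref{T1}. Any two pairs of indices are joined by such changes:
$(i,j),(i,p),(k,p),(k,l)$ with $p\neq i,k$. So we may erase the indices, and now
\eqref{T1} and \eqref{T2} are the defining relations of $\la A,A\ra$. We obtain a
linear map
$$\mu:\la A,A\ra\to\mfst_{m|n}(A)/\mcN,\qquad\la a,b\ra\mapsto T_{ij}(a,b)+\mcN,$$
which is onto by Lemma \ref{span}. Since $\la1,c\ra=0$, the map $\nu$ kills $\mcN$. It
induces a left inverse of $\mu$, which is therefore the inverse.

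\smallskip
\textit{Step 2: $\varphi$ maps $\mcN$ bijectively onto $\Ker(\str)$.}
For $a=1$, \eqref{T3} says $T_{ij}(1,c)=T_{ik}(1,c)-T_{jk}(1,c)$, and in particular
$T_{ij}(1,c)=-T_{ji}(1,c)$. So each element of $\mcN$ has the form
$F(v)+\sum_{i\neq1}T_{i1}(1,c_i)$ with $v\in V$. Its image under $\varphi$ is
$$v+\sum_{i\neq1}\big(\sigma_i(c_i)E_{ii}(c_i)-\sigma_1(c_i)E_{11}(c_i)\big).$$
This has supertrace zero, and every matrix of supertrace zero arises from exactly one
choice of $v$ and the $c_i$.

\smallskip
If $\nu(t)=0$ and $\varphi(t)=0$, then $t\in\mcN$ by Step 1 and $t=0$ by Step 2. Given
$(x,u)\in\mfg$, choose $t$ with $\nu(t)=u$. Then $\str(x-\varphi(t))=0$, so adding an
element of $\mcN$ to $t$ gives a preimage of $(x,u)$. Finally, $\Ker(\varphi)$
corresponds to $0\oplus\Ker(d)$, which is central in $\mfg$.
\end{proof}

\begin{rem}
The map $\nu$ and the equation $\str\circ\,\varphi=d\circ\nu$ appear in
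\cite[Remark 5.1]{CS}, where $\nu$ is defined by means of a basis. Here $\nu$ is a
component of a homomorphism, so it is automatically well defined.
\end{rem}

\section{The universal central extension for $m+n\geq5$}\label{weights}

Let $\rho:\mfe\to\mfsl_{m|n}(A)$ be a central extension. For $p\neq q$ and
$\lambda\in\Z^{m+n}$ put
$$
h_{pq}=[E_{pq}(1),E_{qp}(1)]=E_{pp}(1)-(-1)^{|p|+|q|}E_{qq}(1),\qquad
\lambda_{pq}=\lambda_p-(-1)^{|p|+|q|}\lambda_q .
$$
Let $D_{pq}$ be the bracket with an even preimage of $h_{pq}$ in $\mfe$. These
derivations of $\mfe$ kill $\Ker(\rho)$. They commute, because the bracket of two such
preimages is central. We say that $u\in\mfe$ has \textit{weight} $\lambda$ if
$D_{pq}u=\lambda_{pq}u$ for all $p\neq q$, and similarly in $\mfsl_{m|n}(A)$ with
$\ad h_{pq}$. Weights add under brackets, and the elements of $V_\alpha$ have weight
$\alpha$.

Call $\lambda$ \textit{nondegenerate} if some $\lambda_{pq}$ is invertible in $K$.

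\begin{lem}\label{lift}
If $\lambda$ is nondegenerate, every $x\in\mfsl_{m|n}(A)$ of weight $\lambda$ has
exactly one preimage of weight $\lambda$ in $\mfe$.
\end{lem}

\begin{proof}
Let $\lambda_{pq}$ be invertible and put $D=\lambda_{pq}^{-1}D_{pq}$. For a preimage $u$
of $x$, the element $Du$ is again a preimage, and it does not depend on $u$. It has
weight $\lambda$, since
$$(D_{rs}-\lambda_{rs})Du=D(D_{rs}-\lambda_{rs})u\in D(\Ker\rho)=0.$$
If $u$ already has weight $\lambda$, then $u=Du$.
\end{proof}

\begin{lem}\label{zero}
Let $\lambda\neq0$ be a root or a sum of two roots. If some coordinate of $\lambda$ is
zero, then $\lambda$ is nondegenerate.
\end{lem}

\begin{proof}
If $\lambda_q=0\neq\lambda_p$, then $\lambda_{pq}=\lambda_p\in\{\pm1,\pm2\}$.
\end{proof}

In particular every root is nondegenerate. For $x\in V_\alpha$ let $w(x)$ be its
preimage of weight $\alpha$. By uniqueness, this defines a linear map $w:V\to\mfe$ of
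degree $0$.

\begin{prop}\label{criterion}
If $x\in V_\alpha$, $y\in V_\beta$ and $\alpha+\beta$ is nondegenerate, then
$[w(x),w(y)]=w([x,y])$. Consequently, if all nonzero sums of two roots are
nondegenerate, then $\varphi$ is universal and $\mfst_{m|n}(A)$ is centrally closed.
\end{prop}

\begin{proof}
Both sides are preimages of $[x,y]$ of weight $\alpha+\beta$, so they are equal. Under
the second hypothesis $w$ satisfies \eqref{St}, so $F(x)\mapsto w(x)$ defines a
homomorphism $\mfst_{m|n}(A)\to\mfe$ over $\mfsl_{m|n}(A)$. It is unique by
Lemma \ref{standard}(1). The last claim is Lemma \ref{standard}(2) for the identity map
of $\mfst_{m|n}(A)$.
\end{proof}

\begin{thm}\label{large}
If $m+n\geq5$, the central extension $\varphi:\mfst_{m|n}(A)\to\mfsl_{m|n}(A)$ is
universal.
\end{thm}

\begin{proof}
A sum of two roots has at most four nonzero coordinates. Apply Lemma \ref{zero} and
Proposition \ref{criterion}.
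\end{proof}

\begin{rem}
Finiteness of the index set was never used. For any superset $I$ with $|I|\geq5$, take
matrices and vectors $\lambda$ with finitely many nonzero entries, and let $1$ denote
any fixed index. The same proofs show that $\mfst_I(A)\to\mfsl_I(A)$ is the universal
central extension, with kernel $\HC_1(A)$. This is \cite[Theorem 6.2]{CS}, without the
freeness hypothesis.
\end{rem}

\section{The universal central extensions for $m+n=3,4$}

\subsection{The centrally closed cases}

\begin{lem}\label{sums}
Let $m+n=4$, or let $m+n=3$ and $mn\neq0$. Every nonzero sum $\lambda$ of two roots is
nondegenerate, unless $(m,n)=(2,2)$ and $\lambda=\pm(1,1,-1,-1)$.
\end{lem}

\begin{proof}
By Lemma \ref{zero} we may assume that no coordinate is zero. If $m+n=3$, the
coordinates are $\pm(2,-1,-1)$ in some order. Choose $p$ with $\lambda_p=\pm2$ and $q$
of the opposite parity; then $\lambda_{pq}=\pm1$. If $m+n=4$, they are $1,1,-1,-1$ in
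some order, so each $\lambda_{pq}$ is $0$ or $\pm2$. All of these integers vanish only
if $(-1)^{|p|}\lambda_p$ is independent of $p$, which is the stated exception.
\end{proof}

Proposition \ref{criterion} now gives the following.

\begin{thm}\label{small}
For $(m,n)=(2,1)$ and $(3,1)$, the central extension $\varphi$ is universal and
$\mfst_{m|n}(A)$ is centrally closed. The same holds for $(1,2)$, $(1,3)$, $(4,0)$ and
$(0,4)$. \qed
\end{thm}

\subsection{The case of $\mfsl_{2|2}(A)$}

The left ideal $A[A,A]$ is two-sided, since $[a,b]c=[a,bc]-(-1)^{|a||b|}b[a,c]$. Thus
$\bar A=A/A[A,A]$ is the largest supercommutative quotient of $A$. Let
$\mcW=\bar Ae_+\oplus\bar Ae_-$, with $e_\pm$ even.

We use the $\Z$-grading $\mfgl_{2|2}(A)=G_{-1}\oplus G_0\oplus G_1$, where $G_1$ is the
upper right $2\times2$ block, $G_{-1}$ is the lower left block, and $G_0$ is block
diagonal. Define a bilinear map $\psi$ with values in $\mcW$ by
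$$
\psi(E_{ij}(a),E_{kl}(b))=(-1)^{|b|}(k-i)(j-l)\,\overline{ab}\,e_\pm
$$
if both arguments lie in the same block $G_{\pm1}$, and by zero on all other pairs of
matrix units. For $A=K$ this is, up to sign, the polarized determinant on each of the
two blocks. When $(k-i)(j-l)$ is nonzero it equals $(-1)^{j+k}$, so the pullback of
$\psi$ along $\varphi$ is the map of \cite[Section 7.2]{CS}.

\begin{lem}\label{det}
The restriction of $\psi$ to $\mfsl_{2|2}(A)$ is a $2$-cocycle.
\end{lem}

\begin{proof}
Let $x=E_{ij}(a)$ and $y=E_{kl}(b)$ lie in the same block $G_{\pm1}$. Then
$\psi(y,x)=(-1)^{|a|+|b|+|a||b|}\psi(x,y)$, which is \eqref{C1}. The terms of
\eqref{C2} vanish unless the three $\Z$-degrees add up to $\pm2$. So we may take the
arguments to be $x$, $y$ and some $z\in G_0$. As $[x,y]=0$, the identity then asks for
the vanishing of
$$J(z)=\psi([z,x],y)+(-1)^{|z||x|}\psi(x,[z,y]).$$
For $z=E_{pq}(c)$ with $|p|=|q|$, supercommutativity of $\bar A$ gives
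$$
J(z)=\begin{cases}
(-1)^{|b|}\big(\delta_{qi}(k-p)+\delta_{qk}(p-i)\big)(j-l)\,\overline{cab}\,e_\pm
 &\text{if }|p|=|i|,\\[3pt]
(-1)^{1+|b|+|c|}(k-i)\big(\delta_{pj}(q-l)+\delta_{pl}(j-q)\big)\,\overline{cab}\,e_\pm
 &\text{if }|p|=|j|.
\end{cases}
$$
There are only two indices of each parity, so the large parentheses equal
$\delta_{pq}(k-i)$ and $\delta_{pq}(j-l)$ respectively. Hence, for all homogeneous
$z\in G_0$,
$$J(z)=(-1)^{|i|(1+|z|)}\,\overline{\str z}\;\psi(x,y).$$
If $z\in\mfsl_{2|2}(A)$, then $\str z\in[A,A]$ by Lemma \ref{trace}, and $J(z)=0$.
\end{proof}

Let $\mfst_{2|2}(A)^\sharp=\mfst_{2|2}(A)\oplus\mcW$ be the central extension defined by
the cocycle $(s,t)\mapsto\psi(\varphi(s),\varphi(t))$. It is presented by the generators
$F(x)$, linear in $x\in V$, and the central module $\mcW$, with relations
\begin{equation}\label{Sharp}
[F(x),F(y)]=F([x,y])+\psi(x,y)\qquad
(x\in V_\alpha,\ y\in V_\beta,\ \alpha+\beta\neq0).
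\end{equation}
Indeed, the algebra so presented maps to $\mfst_{2|2}(A)^\sharp$ by a homomorphism which
is the identity on $\mcW$ and, by \eqref{St}, an isomorphism modulo $\mcW$. By
\eqref{Sharp} the generators are sums of brackets, so $\mfst_{2|2}(A)^\sharp$ is perfect.

\begin{thm}\label{twotwo}
The Lie superalgebra $\mfst_{2|2}(A)^\sharp$ is the universal central extension of both
$\mfsl_{2|2}(A)$ and $\mfst_{2|2}(A)$. Its kernel over $\mfsl_{2|2}(A)$ is isomorphic to
$\HC_1(A)\oplus\bar A\oplus\bar A$.
\end{thm}

\begin{proof}
Let $\rho:\mfe\to\mfsl_{2|2}(A)$ and $w$ be as in Section \ref{weights}, and write
$w_{ij}(a)=w(E_{ij}(a))$. By Lemma \ref{standard}, it suffices to find a linear map
$\mcW\to\Ker(\rho)$ which, together with $w$, respects \eqref{Sharp}. If
$\alpha+\beta\neq\pm(1,1,-1,-1)$, then $\psi(x,y)=0$, and the relation holds by
Lemma \ref{sums} and Proposition \ref{criterion}.

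For the two remaining sums, let $(i,j,k,l)$ be $(1,3,2,4)$ for the sign $+$ and
$(3,1,4,2)$ for the sign $-$. Put $f_\pm(a)=[w_{il}(a),w_{kj}(1)]\in\Ker(\rho)$.
Bracketing the known relation $[w_{ij}(a),w_{kj}(b)]=0$ with $w_{jl}(c)$ gives
\begin{equation}\label{one}
[w_{ij}(a),w_{kl}(bc)]+(-1)^{(1+|b|)|c|}[w_{il}(ac),w_{kj}(b)]=0.
\end{equation}
The cases $b=1$ and $c=1$ of \eqref{one} yield, in turn,
\begin{equation}\label{two}
[w_{ij}(a),w_{kl}(c)]=-(-1)^{|c|}f_\pm(ac),\qquad
[w_{il}(a),w_{kj}(b)]=(-1)^{|b|}f_\pm(ab).
\end{equation}
Substituting these back into \eqref{one} gives $f_\pm(a[b,c])=0$. So
$\bar ae_\pm\mapsto f_\pm(a)$ is a well defined map $\mcW\to\Ker(\rho)$, and up to
skew-symmetry the equations \eqref{two} are exactly the remaining relations
\eqref{Sharp}. The description of the kernel follows from Theorem \ref{kernel}.
\end{proof}

\begin{thebibliography}{CGS}

\bibitem[CGS]{CGS} H.~Chen, Y.~Gao and S.~Shang, \textit{Central extensions of Steinberg
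Lie superalgebras of small rank}, arXiv:math/0606119.

\bibitem[CG]{CG} H.~Chen and N.~Guay, \textit{Central extensions of matrix Lie
superalgebras over $\Z/2\Z$-graded algebras}, Algebr. Represent. Theory \textbf{16}
(2013), 591--604.

\bibitem[CS]{CS} H.~Chen and J.~Sun, \textit{Universal central extensions of
$\mfsl_{m|n}$ over $\Z/2\Z$-graded algebras}, J. Pure Appl. Algebra \textbf{219} (2015),
4278--4294. Our numbering and comparisons refer to arXiv:1311.7079. The journal version
has a corrigendum, which we have not consulted.

\bibitem[GS]{GS} Y.~Gao and S.~Shang, \textit{Universal coverings of Steinberg Lie
algebras of small characteristic}, J. Algebra \textbf{311} (2007), 216--230.

\bibitem[GL]{GL} X.~Garc\'ia-Mart\'inez and M.~Ladra, \textit{Universal central
extensions of $\mfsl(m,n,A)$ over associative superalgebras}, Turkish J. Math.
\textbf{41} (2017), 1552--1569; earlier version arXiv:1405.4035.

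\bibitem[Ka]{Ka} C.~Kassel, \textit{A K\"unneth formula for the cyclic cohomology of
$\Z/2$-graded algebras}, Math. Ann. \textbf{275} (1986), 683--699.

\bibitem[KL]{KL} C.~Kassel and J.-L.~Loday, \textit{Extensions centrales d'alg\`ebres de
Lie}, Ann. Inst. Fourier \textbf{32} (1982), no.~4, 119--142.

\bibitem[MP]{MP} A.~V.~Mikhalev and I.~A.~Pinchuk, \textit{Universal central extensions
of the matrix Lie superalgebras $sl(m,n,A)$}, Contemp. Math. \textbf{264} (2000),
111--125.

\bibitem[Ne]{Ne} E.~Neher, \textit{An introduction to universal central extensions of Lie
superalgebras}, in Groups, Rings, Lie and Hopf Algebras, Math. Appl. \textbf{555},
Kluwer, 2003, 141--166.

\bibitem[vdK]{vdK} W.~van der Kallen, \textit{Infinitesimally central extensions of
Chevalley groups}, Lecture Notes in Math. \textbf{356}, Springer, 1973.

\bibitem[We]{We} A.~Welte, \textit{Central extensions of graded Lie algebras}, Ph.D.
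thesis, University of Ottawa, 2009; arXiv:1004.4404.

\end{thebibliography}

\end{document}
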